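\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Willmore flow of tori with fixed conformal class]{Willmore flow of tori of revolution with fixed conformal class: a short proof of unconditional convergence}
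\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dall'Acqua, Müller, Rupp and Schlierf introduced a Willmore flow of tori with fixed conformal class. They proved that it converges for rotationally symmetric initial data, unless the total hyperbolic curvature of the profile curves tends to zero along a sequence of times. We give a short, self-contained proof which also removes this exception: the flow of every torus of revolution exists for all times and converges smoothly. The Lagrange multiplier is controlled by translating the profile curve away from the axis, and the equation becomes semilinear in Euclidean arc-length. No weighted estimates and no blow-up procedure are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\Sigma\to\R^3$ be an immersion of a closed surface, with area measure $\mu$, unit normal $N$, mean curvature $H$ (the average of the principal curvatures) and trace-free second fundamental form $A^0$. Its \emph{Willmore energy} and the $L^2(\dd\mu)$-gradient of this energy are
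\begin{equation}\label{eq:W}
 \W(f)\coloneqq\int_\Sigma H^2\dd\mu,\qquad \nabla\W(f)=(\Delta H+|A^0|^2H)N,
\end{equation}
see \cite{KS12}. Convergence results for the gradient flow of $\W$ usually require a bound on the initial energy. The bound $8\pi$ suffices for spheres \cite{KS04} and for tori of revolution \cite{DMSS}, and in neither class can it be raised \cite{Blatt,DMSS}. For Hopf tori in $\mathbb S^3$, on the other hand, the flow converges at every energy \cite{AJ}.

\subsection{Conformal constraints and the Willmore flow}
Critical points of $\W$ in a fixed conformal class are studied, for instance, in \cite{BPP,KS13,Sch}. The corresponding flow of tori was introduced by Dall'Acqua, Müller, Rupp and Schlierf \cite{DMRS}, as follows. Two immersed tori have the same \emph{conformal class} if their induced metrics are conformally diffeomorphic. Given $f\colon\T\to\R^3$, consider families of immersions $f^\eps$ in the conformal class of $f$, with $f^0=f$, which are $C^1$ in $\eps$ with values in $C^\infty$. Let $\mathfrak C_f$ be the set of their velocities $\partial_\eps f^\eps|_{\eps=0}$, and let $\Pi_f$ be the $L^2(\dd\mu)$-orthogonal projection onto the closed linear span of $\mathfrak C_f$. A \emph{conformally constrained Willmore flow} is a smooth family of immersions in one conformal class with
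\begin{equation}\label{eq:flow}
 \partial_tf=-\Pi_f\nabla\W(f),
\end{equation}
and $f$ is a \emph{conformally constrained Willmore torus} if $\Pi_f\nabla\W(f)=0$.

A \emph{torus of revolution} is obtained by rotating a closed immersed \emph{profile curve} in the hyperbolic upper half-plane $\Hyp$ about the horizontal axis. For such initial data $f_0$, \cite[Theorem~1.1]{DMRS} provides a maximal solution of \eqref{eq:flow} on some interval $[0,T)$, for which at least one of the following holds.
\begin{enumerate}
 \item[(i)] The total hyperbolic curvature of the profile curves tends to zero along a sequence $t_j\nearrow T$.
 \item[(ii)] $T=\infty$, and conformal reparametrizations of the solution converge smoothly to a conformally constrained Willmore torus.
\end{enumerate}
The theorem also asserts (ii) if $\W(f_0)\le 8\pi$, or if the hyperbolic length $L$ and the turning number $m$ of the initial profile satisfy $L<2\pi|m|$.

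\subsection{Convergence for all tori of revolution}
We show that (ii) always holds. This contains all assertions of \cite[Theorem~1.1]{DMRS}.

\begin{theorem}\label{thm:main}
Let $f_0\colon\T\to\R^3$ be a smooth torus of revolution whose profile curve has hyperbolic length $L$. Then there is a conformally constrained Willmore flow $f\colon[0,\infty)\times\T\to\R^3$ of tori of revolution with $f(0)=f_0$. Suitable reparametrizations of $f(t)$ are conformal on the flat torus $\R/L\Z\times\R/2\pi\Z$ and converge in $C^\infty$, as $t\to\infty$, to a conformally constrained Willmore torus of revolution.
\end{theorem}

The starting point is due to \cite{DMRS}: the flow reduces to a length-preserving elastic flow of the profile curve in $\Hyp$, with a Lagrange multiplier $\lambda$ and with the weight $y^{-4}$, where $y$ is the distance to the axis. We reprove this reduction, using the Dirichlet principle behind extremal length \cite{Ahlfors} in place of the families of conformal parametrizations from \cite{Sch}. We also keep the general plan of \cite{DMRS}, namely energy estimates followed by a {\L}ojasiewicz--Simon inequality. Three changes make the proof short.

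\emph{The multiplier.} For elastic flows in Euclidean space, $\lambda$ is estimated by testing the equation with a dilation \cite{DKS,RS}. Dilations of the half-plane are hyperbolic isometries and give no information. In \cite[Section~3.3]{DMRS} the equation is tested with the unit normal instead. The coefficient of $\lambda$ is then the total curvature, and this is the origin of alternative (i). We test with the \emph{vertical translation}. It strictly shortens every curve, so the coefficient of $\lambda$ never degenerates.

\emph{The weight.} In \emph{Euclidean} arc-length, the factor $y^{-4}$ cancels from the leading term. After a change of time, the tangent angle solves a semilinear equation $\theta_\tau+\theta_{xxxx}=R$, in which the size of the curve does not appear. This is the angle--length formulation of Hou, Lowengrub and Shelley \cite{HLS}. It gives short-time existence by a contraction argument, and it replaces the weighted interpolation estimates, the lifespan bound and the iterative blow-up scheme of \cite{DMRS}.

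\emph{The gradient inequality.} We regard $\lambda$ as an independent variable of the Lagrange function, and add a term which vanishes to second order on curves of constant speed. The basic inequality of Simon \cite{Simon} then applies directly. Neither its constrained version \cite{Rupp} nor a representation by normal graphs as in \cite{Pozzetta} is required.

Apart from \eqref{eq:W} and textbook analysis, the only result used without proof is {\L}ojasiewicz's inequality in finite dimensions. In particular, we prove short-time existence and the gradient inequality, for which \cite{DMRS} only indicates the arguments. The results of \cite{DMRS} on the unconstrained flow and the inverted catenoid are not discussed here.

\subsection{Structure of this article}
Section~\ref{sec:prelim} reduces \eqref{eq:flow} to a semilinear system. Section~\ref{sec:estimates} contains the uniform estimates, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:convergence}. Two standard arguments are written out in Appendices~\ref{app:ste} and~\ref{app:LS}.

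\section{Geometric preliminaries}\label{sec:prelim}

We write $\Sone=\R/\Z$, $\T=\Sone\times\R/2\pi\Z$ and $\Hyp=\{z\in\C:\Im z>0\}$. The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are always Euclidean, and the subscripts $x,s,\varphi,\tau$ denote derivatives.

\subsection{Tori of revolution and their profile curves}
For $X\colon\Sone\to\C$ put
\[
 (\Rot X)(x,\varphi)\coloneqq(\Re X(x),\ \Im X(x)\cos\varphi,\ \Im X(x)\sin\varphi).
\]
The torus of revolution of a smooth immersion $\gamma\colon\Sone\to\Hyp$ is $f_\gamma\coloneqq\Rot\gamma$. Let $y=\Im\gamma$, write $\gamma_x=|\gamma_x|e^{i\theta}$, and let $n=ie^{i\theta}$. The hyperbolic arc-length element, curvature, length and elastic energy are
\[
 \dd s=\frac{|\gamma_x|}{y}\dd x,\qquad \kappa=\theta_s+\cos\theta,\qquad \Ll(\gamma)=\int\dd s,\qquad \E(\gamma)=\int\kappa^2\dd s .
\]
Since $\gamma_s=ye^{i\theta}$, the metric of $f_\gamma$ is $y^2(\dd s^2+\dd\varphi^2)$. Hence $\Ll(\gamma)$ determines the conformal class of $f_\gamma$.

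Set $w\coloneqq1/y$ and $\phi\coloneqq w\cos\theta$. From $w_s=-w\sin\theta$ and $i=(\sin\theta+i\cos\theta)e^{i\theta}$ we get
\begin{equation}\label{eq:basic}
 (we^{i\theta})_s+iw=\kappa w\,n .
\end{equation}
The real and imaginary parts of this identity are
\begin{equation}\label{eq:parts}
 \phi_s=\kappa w_s,\qquad w_{ss}=w-\kappa\phi .
\end{equation}
The formulas in the next lemma are well known \cite{BG,LS,DS}.

\begin{lemma}\label{lem:var}
Let $G\coloneqq2\kappa_{ss}+\kappa^3-2\kappa$. Then $\W(f_\gamma)=\frac\pi2\E(\gamma)$, $\nabla\W(f_\gamma)=\frac14w^3G\,\Rot n$, and
\begin{equation}\label{eq:var}
 \Ll'(\gamma)X=-\int\kappa w\langle X,n\rangle\dd s,\qquad \E'(\gamma)X=\int Gw\langle X,n\rangle\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The principal curvatures with respect to $\Rot n$ are $w\theta_s$ and $-\phi$. Thus $2H=\kappa w-2\phi$ and $|A^0|^2=\frac12\kappa^2w^2$. Moreover, $4H^2y^2=\kappa^2-4(\sin\theta)_s$, which gives $\W=\frac\pi2\E$. By \eqref{eq:parts},
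\[
 2H_s=\kappa_sw-\kappa w_s,\qquad 2H_{ss}=(\kappa_{ss}-\kappa)w+\kappa^2\phi .
\]
As $\Delta H=w^2H_{ss}$, we find $\Delta H+|A^0|^2H=\frac14w^3G$. The formula for $\E'$ follows, because $\dd\mu=y^2\dd s\dd\varphi$. Finally, $\Ll'(\gamma)X=\int\big(\langle we^{i\theta},X_s\rangle-\langle iw,X\rangle\big)\dd s$. Integrate by parts and use \eqref{eq:basic}.
\end{proof}

For the vertical translation $X\equiv i$ we have $w\langle X,n\rangle=\phi$. In this direction, neither first variation involves derivatives of $\kappa$.

\begin{lemma}\label{lem:vertical}
Every closed immersed curve in $\Hyp$ satisfies
\begin{equation}\label{eq:vertical}
 \int\kappa\phi\dd s=\int w\dd s>0,\qquad \int G\phi\dd s=\int(\kappa^2-2)w\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Integrating the second equation in \eqref{eq:parts} gives the first identity. The second follows from the first and
\[
 \int2\kappa_{ss}\phi\dd s=-\int2\kappa_s\kappa w_s\dd s=\int\kappa^2w_{ss}\dd s=\int(\kappa^2w-\kappa^3\phi)\dd s.\qedhere
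\]
\end{proof}

\subsection{The conformally constrained gradient}
By \eqref{eq:vertical}, $\kappa\not\equiv0$. We may therefore define
\begin{equation}\label{eq:lambda}
 \lambda\coloneqq\frac{\int w^4G\kappa\dd s}{\int w^4\kappa^2\dd s},\qquad F\coloneqq G-\lambda\kappa,\qquad\text{so that}\qquad\int w^4F\kappa\dd s=0 .
\end{equation}
The following formula was found in \cite[Section~2.3]{DMRS}.

\begin{proposition}\label{prop:projection}
For $f=f_\gamma$ we have $\Pi_f\nabla\W(f)=\frac14w^3F\,\Rot n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:var}, it suffices to show that $w^3F\,\Rot n\in\mathfrak C_f$ and that $w^3\kappa\,\Rot n\perp\mathfrak C_f$. Write $L=\Ll(\gamma)$.

Let $X=w^3Fn$. Then $\Ll'(\gamma)X=0$ by \eqref{eq:var} and \eqref{eq:lambda}, while $\Ll'(\gamma)i<0$ by \eqref{eq:vertical}. The implicit function theorem gives a smooth real function $b$ with $b(0)=b'(0)=0$ and $\Ll(\gamma+\eps X+ib(\eps))=L$. The tori of these curves have the conformal class of $f$. Hence $\Rot X\in\mathfrak C_f$.

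Now let $f^\eps$ be any family as in the definition of $\mathfrak C_f$, with velocity $V$ and metrics $g^\eps$. We use the fixed coordinates $(s,\varphi)$ of $f$. For a metric $g$ and a de Rham class $a\in H^1_{\mathrm{dR}}(\T)$, put
\[
 d_g(a)\coloneqq\inf_{\alpha\in a}\int_{\T}|\alpha|_g^2\dd\mu_g .
\]
This number is conformally invariant and depends continuously on $g\in C^0$. Diffeomorphisms permute the countably many classes with periods in $L\Z$. Hence the continuous function $\eps\mapsto d_{g^\eps}([\dd s])$ takes values in the countable set of the numbers $d_{g^0}(a)$, with $a$ such a class. It is therefore constant. At $\eps=0$ the infimum is attained by $\dd s$, which is harmonic. Consequently,
\[
 \eps\mapsto\int_{\T}|\dd s|^2_{g^\eps}\dd\mu_{g^\eps}=\iint\frac{g^\eps_{22}}{\sqrt{\det g^\eps}}\dd s\dd\varphi
\]
has a minimum at $\eps=0$. Differentiating there and integrating by parts, we obtain
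\[
 0=\iint w^2\big(\langle f_\varphi,V_\varphi\rangle-\langle f_s,V_s\rangle\big)\dd s\dd\varphi=\iint\big\langle(w^2f_s)_s-w^2f_{\varphi\varphi},V\big\rangle\dd s\dd\varphi .
\]
Here $w^2f_s=\Rot(we^{i\theta})$ and $-w^2f_{\varphi\varphi}=\Rot(iw)$. By \eqref{eq:basic}, the last integral equals $\int\langle w^3\kappa\,\Rot n,V\rangle\dd\mu$.
\end{proof}

\subsection{The flow as a semilinear system}
Fix $f_0=f_{\gamma_0}$. Let $L=\Ll(\gamma_0)$, and let $m$ be the turning number of $\gamma_0$. For a function $h$ on $\Sone$, denote by $Ih$ the primitive of $h-\int h\dd x$ with mean zero. We consider triples $(\theta,\ell,p)$, where $\theta-2\pi mx$ is a real function on $\Sone$, $\ell>0$ and $p\in\C$. To such a triple we associate
\begin{equation}\label{eq:triple}
\begin{gathered}
 \gamma=p+\ell\,Ie^{i\theta},\qquad r=\frac{\Im\gamma}{\ell},\qquad \kappa=r\theta_x+\cos\theta,\\
 G=2r^3\theta_{xxx}+4r^2\theta_{xx}\sin\theta+\kappa^3-2\kappa,\qquad \lambda=\frac{\int r^{-5}G\kappa\dd x}{\int r^{-5}\kappa^2\dd x},\\
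 v=-\frac{G-\lambda\kappa}{2r^3},\qquad \xi=I(\theta_xv).
\end{gathered}
\end{equation}
These are defined if $r>0$ and $\kappa\not\equiv0$, and then we call the triple \emph{admissible}. We call it \emph{closed} if $\int e^{i\theta}\dd x=0$. In that case $\gamma_x=\ell e^{i\theta}$, so that
\begin{equation}\label{eq:closed}
 \partial_s=r\partial_x,\qquad \ell w=1/r,\qquad r_x=\sin\theta,\qquad \kappa_x=r\theta_{xx}.
\end{equation}
Hence $\kappa$, $G$ and $\lambda$ agree with the geometric quantities of $\gamma$ defined above, and $F=-2r^3v$.

Write $\gamma_0=\gamma(0)\circ\psi_0$, where $\gamma(0)$ has constant Euclidean speed and $\psi_0$ is an orientation-preserving diffeomorphism of $\Sone$. The curve $\gamma(0)$ comes from a closed admissible triple. We take this triple as initial datum for
\begin{equation}\label{eq:system}
 \theta_\tau=v_x+\xi\theta_x,\qquad \ell_\tau=-\ell\int\theta_xv\dd x,\qquad p_\tau=\ell\int(\xi+iv)e^{i\theta}\dd x .
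\end{equation}
The leading part of the first equation is $\theta_\tau=-\theta_{xxxx}$. Standard semilinear theory thus gives the following lemma, see Appendix~\ref{app:ste}.

\begin{lemma}\label{lem:ste}
The system \eqref{eq:system} has a unique maximal smooth admissible solution on an interval $[0,\tau_+)$. If $\tau_+<\infty$, then $(\theta-2\pi mx,\ell,p)$ does not remain in any set of admissible triples which is compact in $H^4(\Sone)\times\R\times\C$.
\end{lemma}

\begin{proposition}\label{prop:reduction}
This solution remains closed and satisfies
\begin{equation}\label{eq:evolution}
 \gamma_\tau=\ell(\xi+iv)e^{i\theta},\qquad \Ll(\gamma)=L,\qquad \frac{\dd}{\dd\tau}\E(\gamma)=-2\int rv^2\dd x .
\end{equation}
Define diffeomorphisms $\psi(\tau)$ of $\Sone$ by $\psi_\tau=-\xi(\tau,\psi)$, $\psi(0)=\psi_0$, and let $t(\tau)\coloneqq2\int_0^\tau\ell^4\dd\tau'$. Then $f(t(\tau))\coloneqq\Rot\big(\gamma(\tau)\circ\psi(\tau)\big)$ is a conformally constrained Willmore flow starting at $f_0$.
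\end{proposition}

\begin{proof}
Since $\xi_x=\theta_xv-\int\theta_xv\dd x$, the first two equations in \eqref{eq:system} say that
\begin{equation}\label{eq:compatible}
 (\ell e^{i\theta})_\tau=\big(\ell(\xi+iv)e^{i\theta}\big)_x .
\end{equation}
Hence $\int\ell e^{i\theta}\dd x$ remains zero. Applying $I$ and adding the equation for $p$ gives the formula for $\gamma_\tau$. By \eqref{eq:var} and the choice of $\lambda$,
\[
 \frac{\dd}{\dd\tau}\Ll(\gamma)=-\int\frac{\kappa v}{r^2}\dd x=0,\qquad \frac{\dd}{\dd\tau}\E(\gamma)=\int\frac{Gv}{r^2}\dd x=\int\frac{Fv}{r^2}\dd x=-2\int rv^2\dd x .
\]
In particular, the conformal class is constant. Composition with $\psi$ removes the tangential velocity $\xi\gamma_x$. In the time $t$, the remaining velocity is $\ell vn/(2\ell^4)=-\frac14w^3Fn$. By Proposition~\ref{prop:projection}, this is \eqref{eq:flow}.
\end{proof}

\begin{remark}
Every smooth solution $f_{\Gamma(t)}$ of \eqref{eq:flow} arises in this way. Indeed, pass to constant Euclidean speed and to the time $\tau$. The velocity becomes $\ell(\tilde\xi+iv)e^{i\theta}$, and differentiation in $x$ shows that $\tilde\xi_x=\xi_x$. A time-dependent shift of $x$ achieves $\tilde\xi=\xi$, and then \eqref{eq:system} holds. Our solution is thus unique among those of this form, and it coincides with the one in \cite{DMRS}.
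\end{remark}

\section{Curvature estimates}\label{sec:estimates}

From now on we work with the solution of Lemma~\ref{lem:ste}, and $\|\cdot\|$ is the norm of $L^2(\Sone,\dd x)$. The constants $c,C>0$ may depend on $\gamma_0$ and on the order of differentiation, but not on $\tau$.

\subsection{Controlling the Lagrange multiplier}

\begin{lemma}\label{lem:first}
On $[0,\tau_+)$ we have
\begin{gather}
 c\le r\le C,\qquad c\le\|\kappa\|\le C,\qquad\|\theta_x\|\le C,\qquad\int_0^{\tau_+}\|v\|^2\dd\tau\le C,\label{eq:first}\\
 \|\xi\|_\infty+\frac{|\ell_\tau|+|p_\tau|+\|\gamma_\tau\|}{\ell}\le C\|v\|,\label{eq:speeds}\\
 |\lambda|\le C(1+\|v\|).\label{eq:multiplier}
\end{gather}
\end{lemma}

\begin{proof}
As $\int r^{-1}\dd x=L$, the function $r$ takes the value $1/L$. Since $|(\log r)_s|\le1$, it follows that $e^{-L}\le Lr\le e^L$. The energy identity in \eqref{eq:evolution} now bounds $\|\kappa\|$, $\|\theta_x\|$ and $\int\|v\|^2\dd\tau$. The Cauchy--Schwarz inequality gives \eqref{eq:speeds}. Finally, multiply the identities \eqref{eq:vertical} by $\ell$ and insert $G=\lambda\kappa-2r^3v$. They become
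\[
 \int\frac{\kappa\cos\theta}{r^2}\dd x=\int\frac{\dd x}{r^2},\qquad(\lambda+2)\int\frac{\dd x}{r^2}=\int\frac{\kappa^2}{r^2}\dd x+2\int rv\cos\theta\dd x .
\]
The first yields $\|\kappa\|\ge c$, and the second yields \eqref{eq:multiplier}.
\end{proof}

\subsection{Energy estimates}

\begin{proposition}\label{prop:bounds}
We have $\tau_+=\infty$. The multiplier $\lambda$ and the norms $\|\theta_x\|_{H^k}$, $k\ge1$, are bounded on $[0,\infty)$.
\end{proposition}

\begin{proof}
Put $q\coloneqq\kappa^3-(\lambda+2)\kappa$. By \eqref{eq:triple} and \eqref{eq:closed},
\begin{equation}\label{eq:v}
 v=-\theta_{xxx}-\frac{2\sin\theta}{r}\theta_{xx}-\frac{q}{2r^3},
\end{equation}
and $\theta_\tau+\theta_{xxxx}=R$ with
\begin{equation}\label{eq:R}
 R=-\frac{2\sin\theta}{r}\theta_{xxx}-\Big(\frac{2\theta_x\cos\theta}{r}+\frac{3\kappa^2-\lambda-2-4\sin^2\theta}{2r^2}\Big)\theta_{xx}+\frac{3q\sin\theta}{2r^4}+\xi\theta_x .
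\end{equation}
For every integer $k\ge0$, integration by parts and Young's inequality give
\begin{equation}\label{eq:energy}
 \frac{\dd}{\dd\tau}\|\partial_x^{k+2}\theta\|^2=2\int\partial_x^{k+4}\theta\,\big(\partial_x^kR-\partial_x^{k+4}\theta\big)\dd x\le\|\partial_x^kR\|^2-\|\partial_x^{k+4}\theta\|^2 .
\end{equation}

\textbf{Step 1: $\|\theta_{xx}\|$ and $\lambda$ are bounded.}
Let $D\coloneqq1+\|v\|$. Since $\|\theta_x\|\le C$, we have
\[
 \|\theta_x\|_\infty^2\le\|\theta_x\|^2+2\|\theta_x\|\|\theta_{xx}\|\le C(1+\|\theta_{xx}\|),\qquad\|\theta_{xx}\|^2=-\int\theta_x\theta_{xxx}\dd x\le C\|\theta_{xxx}\| .
\]
With \eqref{eq:multiplier}, this gives $\|q\|\le(\|\kappa\|_\infty^2+|\lambda|+2)\|\kappa\|\le C(D+\|\theta_{xx}\|)$. Then \eqref{eq:v} implies $\|\theta_{xxx}\|\le CD+C\|\theta_{xxx}\|^{1/2}$. Altogether,
\begin{equation}\label{eq:elliptic}
 \|\theta_{xxx}\|+\|\theta_{xx}\|^2+\|\theta_x\|_\infty^2+\|q\|+|\lambda|+\|\xi\|_\infty\le CD .
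\end{equation}
So in \eqref{eq:R} the coefficient of $\theta_{xx}$ is at most $CD$ in $L^\infty$, and the other three terms are at most $CD$ in $L^2$. Hence $\|R\|\le CD(1+\|\theta_{xx}\|)$. By \eqref{eq:energy} with $k=0$, the function $z\coloneqq\log(1+\|\theta_{xx}\|^2)$ satisfies
\[
 z_\tau\le C(1+\|v\|^2).
\]
By \eqref{eq:elliptic}, there is a constant $z_0\ge z(0)$ such that $\|v\|\ge1$ whenever $z\ge z_0$. At such times $z_\tau\le C\|v\|^2$. Integrating from the last time at which $z\le z_0$, and using \eqref{eq:first}, we obtain
\[
 z\le z_0+C\int_0^{\tau_+}\|v\|^2\dd\tau\le C .
\]
It follows that $\lambda$ is bounded. Indeed, its denominator in \eqref{eq:triple} is at least $c$, and the only third-order term in its numerator is $2\int r^{-2}\kappa\theta_{xxx}\dd x=-2\int(r^{-2}\kappa)_x\theta_{xx}\dd x$.

\textbf{Step 2: Higher derivatives.}
Suppose that $\theta_x$ is bounded in $H^k$ for some $k\ge1$. This space is an algebra, and $e^{i\theta}$, $r^{\pm1}$, $\kappa$ and $q$ are bounded in it as well. Thus \eqref{eq:v}, the definition of $\xi$ and \eqref{eq:R} give, in turn,
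\[
 \|v\|_{H^k}+\|\xi\|_{H^k}+\|R\|_{H^k}\le C(1+\|\theta_x\|_{H^{k+2}}).
\]
By Parseval's identity, $\|\theta_x\|_{H^{k+2}}^2\le\delta\|\partial_x^{k+4}\theta\|^2+C_\delta\|\theta_x\|^2$ for every $\delta>0$. So \eqref{eq:energy} yields
\[
 \frac{\dd}{\dd\tau}\|\partial_x^{k+2}\theta\|^2+\|\partial_x^{k+2}\theta\|^2\le C,
\]
and $\theta_x$ is bounded in $H^{k+1}$. By Step~1 and induction, it is bounded in every $H^k$.

\textbf{Step 3: $\tau_+=\infty$.}
The quantities $\theta_\tau$, $(\log\ell)_\tau$ and $p_\tau/\ell$ are now bounded. If $\tau_+$ were finite, then $(\theta-2\pi mx,\log\ell,p)$ would be bounded in $H^5\times\R\times\C$. As $r\ge c$ and $\|\kappa\|\ge c$, this contradicts Lemma~\ref{lem:ste}.
\end{proof}

\section{Proof of convergence}\label{sec:convergence}

\subsection{A gradient inequality along the flow}
We use the {\L}ojasiewicz--Simon inequality in the following basic form \cite{Simon,Chill}. Its short proof is recalled in Appendix~\ref{app:LS}.

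\begin{lemma}\label{lem:LS}
Let $\mathcal X\subset\mathcal Y$ be real Hilbert spaces with continuous inclusion, and let $U\subset\mathcal X$ be open. Let $\Phi\colon U\to\R$ and $M\colon U\to\mathcal Y$ be analytic, with $\Phi'(\zeta)=\langle M(\zeta),\cdot\rangle_{\mathcal Y}$. If $M'(\zeta_0)$ is Fredholm of index zero, then there are $\beta\in[\frac12,1)$ and $C$ such that
\[
 |\Phi(\zeta)-\Phi(\zeta_0)|^\beta\le C\|M(\zeta)\|_{\mathcal Y}\qquad\text{for all $\zeta$ near $\zeta_0$.}
\]
\end{lemma}

Let $\E_\infty\coloneqq\lim_{\tau\to\infty}\E(\gamma(\tau))$, which exists by \eqref{eq:evolution}.

\begin{proposition}\label{prop:gradient}
There is $\beta\in[\frac12,1)$ such that $(\E(\gamma)-\E_\infty)^\beta\le C\|v\|$ for all large $\tau$.
\end{proposition}

\begin{proof}
Let $\mathcal X=H^4(\Sone,\C)\times\R$ and $\mathcal Y=L^2(\Sone,\C)\times\R$. Let $U$ consist of the pairs $(\eta,\Lambda)\in\mathcal X$ for which $\eta$ is an immersion into $\Hyp$. Writing $y=\Im\eta$, we define
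\begin{equation}\label{eq:Phi}
 \Phi(\eta,\Lambda)\coloneqq\E(\eta)+\Lambda(\Ll(\eta)-L)+\int\frac{y\,(\partial_x|\eta_x|)^2}{|\eta_x|^3}\dd x .
\end{equation}
In terms of the tangent angle of $\eta$, we have $\E(\eta)=\int(\theta_s^2+\cos^2\theta)\dd s$ and $|\eta_{xx}|^2=(\partial_x|\eta_x|)^2+|\eta_x|^2\theta_x^2$. Therefore
\[
 \Phi(\eta,\Lambda)=\int\Big(\frac{y|\eta_{xx}|^2}{|\eta_x|^3}+\frac{(\Re\eta_x)^2}{y|\eta_x|}+\Lambda\frac{|\eta_x|}{y}\Big)\dd x-\Lambda L .
\]
The $\mathcal Y$-gradient of $\Phi$ thus has the form
\[
 M(\eta,\Lambda)=\big(2y|\eta_x|^{-3}\eta_{xxxx}+Q,\ \Ll(\eta)-L\big),
\]
where $Q$ is a polynomial in $\Lambda$, $y^{\pm1}$, $|\eta_x|^{-1}$ and the components of $\eta_x,\eta_{xx},\eta_{xxx}$. Since $H^4$ embeds into $C^3$, both $\Phi$ and $M$ are analytic. The embedding is compact, so $M'(\eta,\Lambda)$ is a compact perturbation of the isomorphism
\[
 \mathcal X\to\mathcal Y,\qquad (X,b)\mapsto\big(2y|\eta_x|^{-3}(X_{xxxx}+X),\ b\big).
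\]
Hence Lemma~\ref{lem:LS} applies at every point of $U$.

Consider $\zeta(\tau)\coloneqq\big((\gamma-\Re p)/\ell,\ \lambda\big)$. Its first component is an image of $\gamma$ under a hyperbolic isometry, and has Euclidean speed one and height $r$. At such a curve, the last term in \eqref{eq:Phi} vanishes together with its first variation. So \eqref{eq:var} gives
\[
 \Phi(\zeta(\tau))=\E(\gamma(\tau)),\qquad M(\zeta(\tau))=(r^{-2}Fn,\,0)=(-2rvn,\,0).
\]
By Lemma~\ref{lem:first} and Proposition~\ref{prop:bounds}, $\zeta(\tau)$ remains in a compact subset of $U$. Its accumulation points for $\tau\to\infty$ form a compact set, on which $\Phi=\E_\infty$. Cover this set by finitely many of the open neighborhoods from Lemma~\ref{lem:LS}, centered at its points. Their union contains $\zeta(\tau)$ for large $\tau$, and the claim holds with the largest of the exponents.
\end{proof}

\subsection{Global existence and convergence}

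\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:evolution} and Proposition~\ref{prop:gradient},
\[
 -\frac{\dd}{\dd\tau}(\E(\gamma)-\E_\infty)^{1-\beta}\ge c\,\frac{\|v\|^2}{(\E(\gamma)-\E_\infty)^\beta}\ge c\|v\|
\]
for large $\tau$, as long as $\E(\gamma)>\E_\infty$. If the value $\E_\infty$ is reached, then $v=0$ from that time on. In both cases
\begin{equation}\label{eq:finite}
 \int_0^\infty\|v\|\dd\tau<\infty .
\end{equation}
By \eqref{eq:speeds}, $\log\ell$ converges, so $\ell\to\ell_\infty\in(0,\infty)$. Hence $t(\tau)\to\infty$, and the flow $f$ of Proposition~\ref{prop:reduction} is defined for all $t\ge0$.

Again by \eqref{eq:speeds} and \eqref{eq:finite}, $\gamma(\tau)$ converges in $L^2$ to some $\gamma_\infty$. Since $\gamma_x=\ell e^{i\theta}$ is bounded in every $H^k$, the convergence holds in $C^\infty$. The limit has speed $\ell_\infty$ and height at least $c\,\ell_\infty$, so it is an immersion into $\Hyp$, of length $L$. The functions $F=-2r^3v$ converge to the corresponding function of $\gamma_\infty$, which must vanish by \eqref{eq:finite}. By Proposition~\ref{prop:projection}, $f_{\gamma_\infty}$ is a conformally constrained Willmore torus.

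Finally, the arc-length functions $\sigma(\tau)\colon\Sone\to\R/L\Z$, $x\mapsto\int_0^xr^{-1}\dd x'$, are diffeomorphisms. They converge smoothly to a diffeomorphism, and so do their inverses. The maps $\Rot\big(\gamma(\tau)\circ\sigma(\tau)^{-1}\big)$ are reparametrizations of $f(t(\tau))$ with metric $y^2(\dd s^2+\dd\varphi^2)$. They are thus conformal on $\R/L\Z\times\R/2\pi\Z$, and they converge smoothly to a reparametrization of $f_{\gamma_\infty}$.
\end{proof}

\appendix

\section{Parabolic theory: short-time existence}\label{app:ste}

\begin{proof}[Proof of Lemma~\ref{lem:ste}]
This is the usual argument for semilinear equations, cf.\ \cite[Chapter~3]{Henry}. For real $k\ge1$ let $Z^k=H^k(\Sone)\times\R\times\C$, and let $\mathcal O\subset Z^4$ be the open set of admissible $u=(\theta-2\pi mx,\ell,p)$. The system \eqref{eq:system} reads $u_\tau+Au=B(u)$, where $A=\operatorname{diag}(\partial_x^4,0,0)$ and the first component of $B$ is $(v+\theta_{xxx})_x+\xi\theta_x$. By \eqref{eq:triple}, $v+\theta_{xxx}$ is a polynomial in $\theta_x$, $\theta_{xx}$, $\cos\theta$, $\sin\theta$, $r^{\pm1}$ and the number $\lambda$, which depends smoothly on $u\in\mathcal O$. As the spaces $H^k$ are Banach algebras, $B\colon\mathcal O\cap Z^{k+3}\to Z^k$ is smooth for every $k\ge1$.

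Fourier series show that $e^{-\tau A}\colon Z^k\to Z^{k+\alpha}$ has norm at most $C(1+\tau^{-\alpha/4})$, which is integrable near $\tau=0$ for $0\le\alpha<4$. Take $k=1$ and $\alpha=3$. For small $\delta$, the right-hand side of
\begin{equation}\label{eq:duhamel}
 u(\tau)=e^{-\tau A}u(0)+\int_0^\tau e^{-(\tau-\tau')A}B(u(\tau'))\dd\tau'
\end{equation}
is then a contraction of a small ball about $u(0)$ in $C([0,\delta];Z^4)$. The time $\delta$ can be chosen uniformly for $u(0)$ in a compact subset of $\mathcal O$. This gives a unique maximal solution and the continuation criterion.

Now take $\alpha=7/2$. Since $u(0)$ is smooth, \eqref{eq:duhamel} shows that $u\in C([0,\tau_+);Z^{k+3})$ implies $u\in C([0,\tau_+);Z^{k+7/2})$. Hence $u$ is continuous with values in every $Z^k$, and smoothness in $\tau$ follows from the equation.
\end{proof}

\section{The abstract gradient inequality}\label{app:LS}

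{\L}ojasiewicz's inequality \cite{Loj} states the following. If $h$ is real analytic near $0\in\R^d$ and $h(0)=0$, then $|h|^\beta\le C|\nabla h|$ near $0$, for some $\beta\in[\frac12,1)$ and some $C$.

\begin{proof}[Proof of Lemma~\ref{lem:LS}]
We follow \cite{Simon}. We may assume $\zeta_0=0$ and $\Phi(0)=0$, and also $M(0)=0$, since otherwise the claim is trivial. Let $P$ be the $\mathcal Y$-orthogonal projection onto the finite-dimensional space $K=\ker M'(0)$. As $\Phi''(0)$ is symmetric, the range of $M'(0)$ is orthogonal to $K$. So $M'(0)+P$ is injective, and it is invertible because its index is zero. Hence $M+P$ has an analytic inverse $\Psi$ near $0$.

For small $\zeta$, put $\bar\zeta=\Psi(P\zeta)$. Since $\zeta=\Psi(P\zeta+M(\zeta))$, we have $\|\zeta-\bar\zeta\|_{\mathcal X}\le C\|M(\zeta)\|_{\mathcal Y}$. As $M$ is locally Lipschitz, $\|M\|_{\mathcal Y}\le C\|M(\zeta)\|_{\mathcal Y}$ on the segment from $\zeta$ to $\bar\zeta$. For the analytic function $h=\Phi\circ\Psi|_K$ it follows that
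\[
 |\Phi(\zeta)-h(P\zeta)|\le C\|M(\zeta)\|_{\mathcal Y}^2,\qquad|\nabla h(P\zeta)|\le C\|M(\bar\zeta)\|_{\mathcal Y}\le C\|M(\zeta)\|_{\mathcal Y}.
\]
{\L}ojasiewicz's inequality for $h$ gives $|\Phi(\zeta)|\le C\|M(\zeta)\|_{\mathcal Y}^{1/\beta}+C\|M(\zeta)\|_{\mathcal Y}^2$. Since $1/\beta\le2$, this proves the claim.
\end{proof}

\end{document}
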